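# Rigorous bounds on self-bound monolayer crystals of ultracold polar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the ground state of microwave-shielded polar molecules in three-dimensional free space that hold for every particle number $N$. At interaction strength $C$, no state binds by more than $2.3884\,C$ per molecule. A flat triangular monolayer attains $2.38698\,C$ for large $C$ and $N$, so the energy in this limit is fixed to $0.06\%$ without assuming planarity or periodicity. In the same limit, every low-energy state has the local structure of this monolayer within explicit tolerances. Molecules have on average more than $5.9$ in-plane nearest neighbors, and the weight of out-of-plane pairs is 360 times smaller than in a close-packed crystal. Exact periodicity remains unproved.

---

Microwave shielding [1] has made it possible to condense polar molecules [2] and to observe their self-bound droplets [3]. The shielded interaction is strong and anisotropic, and it can support forms of matter that have no counterpart in atomic gases. Using path-integral Monte Carlo simulations, Ciardi, Pedersen, Langen, and Pohl predicted that strongly interacting molecules assemble into a crystal one molecule thick, with no external confinement [4]. Later numerical work has found intermediate structures in finite droplets [5] and explored bilayers and less symmetric interactions [6].

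The evidence for the free monolayer comes from systems of order one hundred molecules. It leaves open whether a much larger system would prefer a thicker or a disordered structure. Existing crystallization theorems [7] do not decide this. They concern narrow potential wells [8], comparisons among planar lattices [9], or, in the recent proofs of triangular optimality [10,11], repulsive particles held in a plane at fixed density. Here the well is broad, the attraction has long range, and the molecules choose both their density and their dimensionality.

In this letter, we compare the triangular monolayer with all configurations of any number of molecules in three dimensions. We show that none improves on its binding energy by more than $0.06\%$. We also show that any configuration that matches this energy must closely resemble the monolayer on the scale of a few lattice spacings. The proof reduces to one-variable inequalities that can be checked by hand.

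We use the interaction of Ref. [12] in the units of Ref. [4],

$$
\hat H=-\frac12\sum_{i=1}^N\nabla_i^2+CV,\qquad V=\sum_{i<j}U(\mathbf r_i-\mathbf r_j),\qquad U(\mathbf r)=\frac{1-\cos^4\theta}{r^6}+\frac{3\cos^2\theta-1}{r^3},\tag{1}
$$

with $z=r\cos\theta$ and $\rho=r\sin\theta$. A horizontal triangular lattice of spacing $a$ has potential energy $(\zeta_6a^{-6}-\zeta_3a^{-3})/2$ per molecule, where $\zeta_3=11.034176$ and $\zeta_6=6.375882$ are the usual lattice sums. The minimum lies at $a=1.0494$ and equals $-B$, with

$$
B=\zeta_3^2/(8\zeta_6)=2.38698\ldots
$$

To describe an arbitrary configuration, we set $b=3/\pi^{1/3}\approx2.05$ and introduce

$$
F=\frac1N\sum_{i\ne j}\frac{z_{ij}^2}{\max(1,r_{ij})^8},\qquad
Z=\frac1N\sum_{\substack{i\neq j\\0.96<\rho_{ij}<1.2}}e^{-bz_{ij}^2},\qquad
D=\frac1N\sum_{i\ne j}\Delta(\rho_{ij})\,e^{-bz_{ij}^2}.
$$

Here $F$ measures departures from flatness, and $Z$ counts in-plane nearest neighbors. The function $\Delta\ge0$, given in Eq. (S5), penalizes distances off the lattice shells. It vanishes only at four radii, which agree with $a,\sqrt3a,2a,\sqrt7a$ to $0.2\%$.

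We also average the structure factor $S(\mathbf k)=N^{-1}|\sum_je^{i\mathbf k\cdot\mathbf r_j}|^2$ against a fixed probability density, specified below, and call the result $\bar S$. This density has a root-mean-square in-plane wave number of $3.3$, about half that of the first Bragg peak.

**Theorem 1.** *For every $N$ and all distinct $\mathbf r_1,\dots,\mathbf r_N\in\mathbb R^3$,*

$$
V/N\ \ge\ -2.3884+0.15\,F+\tfrac12D+2.388\,\bar S,\tag{2}
$$

$$
V/N\ \ge\ -2.2849-0.01725\,Z.\tag{3}
$$

Let $E_N(C)$ denote the bottom of the bosonic spectrum of $\hat H$.

**Theorem 2.** *There is an absolute constant $A$ such that, for all $N\ge2$ and $C\ge1$,*

$$
-2.3884\ \le\ \frac{E_N(C)}{CN}\ \le\ -B+A\left(\frac1{\sqrt C}+\frac{\ln N}{\sqrt N}\right).\tag{4}
$$

*Once $N$ and $C$ exceed absolute constants, every state with energy at most $E_N(C)+\sqrt C\,N$ satisfies*

$$
\langle F\rangle<0.01,\qquad \langle Z\rangle>5.9,\qquad \langle D\rangle<0.003,\qquad \langle\bar S\rangle<0.0006.\tag{5}
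$$

*For large $N$, the same bounds hold for every classical minimizer of $V$.*

The first bound in Eq. (5) expresses the formation of layers. A face-centered cubic crystal with spacing $a$ has $F=3.6$ in any orientation. For six neighbors at distance $a$, the value $F=0.01$ corresponds to a root-mean-square vertical offset of $0.05$. A second complete layer at a large height $d$ adds about $1.1/d^4$ to $F$, and is therefore excluded for $d\lesssim3$.

The other three bounds express triangular order. The perfect triangular lattice has $Z=6$, whereas a square lattice of similar spacing has $Z=4$. Near $\rho=a$ one has $\Delta\approx3.5(\rho-a)^2$, so the bound on $D$ corresponds to a spread of about $1\%$ in bond lengths. Uncorrelated particles have $\bar S\geq1$, so density fluctuations inside the first Bragg ring are suppressed by more than three orders of magnitude.

Our method is to bound $U$ from below by a function with nonnegative Fourier transform, as in the stability criterion of Fisher and Ruelle [13] and the linear programming bounds of Cohn and Elkies [14] and Cohn and Kumar [15]. From the last two works we take the use of polynomials times Gaussians and of Hermite interpolation. Two further steps handle the anisotropy. A superposition of Gaussians reproduces the dipolar tail in every direction, and concavity in $\cos^2\theta$ reduces the remaining inequality to checks along a few lines. We do not use the results of Refs. [10,11]. The Supplemental Material constructs two functions, labeled by $\gamma=0$ and $\gamma=12$, with the following properties.

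**Proposition.** *Each $f_\gamma$ has a nonnegative, integrable Fourier transform and satisfies*

$$
U(\mathbf r)-f_\gamma(\mathbf r)\ \ge\ \frac{0.3\,z^2}{\max(1,r)^8}+\Delta_\gamma(\rho)\,e^{-bz^2}\qquad(\mathbf r\ne0).\tag{6}
$$

*Here $\Delta_0=\Delta\geq0$. The function $\Delta_{12}$ is nonnegative outside $0.96<\rho<1.2$ and exceeds $-0.0345$ inside. Moreover, $f_0(0)/2=2.38837\ldots$ and $f_{12}(0)/2=2.28487\ldots$*

Theorem 1 follows at once. Fourier inversion gives

$$
\frac VN=-\frac{f_\gamma(0)}2+\frac1N\sum_{i<j}(U-f_\gamma)(\mathbf r_i-\mathbf r_j)+\frac12\int\frac{d^3k}{(2\pi)^3}\,\hat f_\gamma(\mathbf k)S(\mathbf k).
$$

For $\gamma=0$ we define $\bar S$ with the probability density $\hat f_0/[(2\pi)^3f_0(0)]$ and obtain Eq. (2). For $\gamma=12$ we drop all nonnegative terms and obtain Eq. (3).

These results have clear limits. The gap of $0.0014$ between $B$ and $2.3884$ leaves room for a small density of defects and for widely separated layers. We therefore prove neither exact planarity nor long-range order. The lower bound in Eq. (4) holds at every coupling, but Eq. (5) requires small zero-point motion. It does not reach the range $C\sim10$–$55$ discussed in Ref. [4], and it does not locate the melting line.

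In summary, the triangular monolayer gives the strong-coupling energy of an arbitrarily large system of shielded molecules to within $0.06\%$. All low-energy states in this limit are, on average, locally flat and close to sixfold coordinated. This extends the energetics and local order predicted in Ref. [4] from simulated clusters to the thermodynamic limit. A function $f$ that closed the remaining gap would prove that the monolayer is exactly optimal.

## Supplemental Material

### Separation of length scales

We begin with an Ewald-type splitting. For $c>0$, put

$$
u=c\rho^2,\quad v=cz^2,\quad w=u+v,\quad \eta=\frac4{\sqrt{\pi c^3}},\quad \mu_\eta(\tau)=2\eta\sqrt\tau-\frac{\tau^2}2 .
$$

The Gamma integral gives

$$
U=\frac{c^3}2\int_0^\infty\left(\tau^2-\eta\sqrt\tau+2\eta\tau^{3/2}v\right)e^{-\tau w}d\tau-\frac{c^3v^2}{w^5}.
$$

We use $(1-\tau u)e^{-\tau w}=\partial_\tau(\tau e^{-\tau w})+\tau ve^{-\tau w}$ and $-\tau\mu_\eta'=\tau^2-\eta\sqrt\tau$. Integration by parts on $[0,1]$ then yields

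$$
U=\frac{c^3}2\left[\int_0^1\mu_\eta(\tau)(1-\tau u)e^{-\tau w}d\tau+e^{-w}K_\eta(u,v)\right],\tag{S1}
$$

where

$$
K_\eta=h_\eta(w)+v\left[2\eta\int_0^\infty(1+\sigma)^{3/2}e^{-\sigma w}d\sigma+3e_4(w)\right]-\frac{2v^2e^w}{w^5},
$$

$$
h_\eta(w)=\tfrac12-2\eta+\int_0^\infty\left[(1+\sigma)^2-\eta\sqrt{1+\sigma}\right]e^{-\sigma w}d\sigma,\qquad e_m(w)=\sum_{k\ge m}\frac{w^{k-m}}{k!}.
$$

For $\eta<1$, all even derivatives of $h_\eta$ of order at least two are positive. On the axis, where $U=2/|z|^3$, Eq. (S1) also gives

$$
K_\eta(0,w)=2\eta\int_0^\infty\sqrt{1+\sigma}\,e^{-\sigma w}d\sigma+e_3(w).\tag{S2}
$$

We apply Eq. (S1) at two scales.

- At $c=t=4/\pi^{1/3}$ we have $\eta=1/2$. We write $x=t\rho^2$, $\mu=\mu_{1/2}$, $h=h_{1/2}$, and $\varepsilon=t^3/2=32/\pi$.
- At $c=b=3t/4$ we have $\eta=4/(3\sqrt3)=0.76980$. From now on $u,v,w,\eta$ refer to this scale, so that $x=4u/3$.

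### The auxiliary functions

In closed form,

$$
h(x)=-\frac12+\frac1{2x}+\frac2{x^2}+\frac2{x^3}-\frac{\sqrt\pi\,e^x\operatorname{erfc}\sqrt x}{4x^{3/2}}.
$$

Let $I(x)$ be the polynomial of degree seven that matches $h$ and $h'$ at $x=3,9,12,21$. Its Newton coefficients for the node sequence $3,3,9,9,12,12,21,21$ are

$$
\begin{gathered}
-0.0615407016,\quad -0.2622518323,\quad 0.0337528999,\quad -4.29774806\times10^{-3},\\
3.9398725\times10^{-4},\quad -3.5954477\times10^{-5},\quad 1.7991796\times10^{-6},\quad -8.992111\times10^{-8}.
\end{gathered}
$$

Since $h^{(8)}>0$, the Hermite remainder formula gives $I\le h$ for $x>0$. With $M(x)=(x-9)^2(x-12)^2(x-21)^2$, define

$$
p_\gamma(x)=I(x)-10^{-8}M(x)\left[(x-3)^2g_\gamma(x)-\gamma(x-2.4)\right].\tag{S3}
$$

The quintics $g_\gamma$ have the following exact coefficients. Both are positive and increasing for $x\ge0$.

| | $1$ | $x$ | $x^2$ | $x^3$ | $x^4$ | $x^5$ |
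|---|---|---|---|---|---|---|
| $g_0$ | 5.17773 | 2.16068 | 0.574235 | 0.159931 | −0.0074841 | 0.0068427 |
| $g_{12}$ | 2.02163 | 1.37861 | 0.414464 | 0.123558 | −0.0063418 | 0.0054570 |

The auxiliary functions are

$$
f_\gamma=\varepsilon\int_0^1\mu(\tau)(1-\tau x)\,e^{-\tau x-\min(4\tau/3,\,1)v}\,d\tau+\varepsilon\left[p_\gamma(x)+\alpha v(x-1)\right]e^{-x-v},\tag{S4}
$$

where $\alpha\approx0.00509$ is defined in the next subsection. We also set

$$
\Delta_\gamma(\rho)=\begin{cases}10^{-8}\varepsilon\,e^{-x}M(x)\left[(x-3)^2g_\gamma(x)-\gamma(x-2.4)\right],&x\ge2.4,\\[2pt] 0.007,&x<2.4.\end{cases}\tag{S5}
$$

For $x\ge2.4$, the inequality $I\le h$ gives $\varepsilon e^{-x}(h-p_\gamma)\ge\Delta_\gamma$.

At the origin, $f_\gamma(0)=\varepsilon[\frac12+p_\gamma(0)]$, with $p_0(0)=-0.0310435$ and $p_{12}(0)=-0.0513668$. These give the values stated in the Proposition.

Clearly $\Delta_0\ge0$. For $\gamma=12$ we have $g_{12}(2.4)>9.6$ and $g_{12}(3.93)>24.9$. Since $g_{12}$ increases, the bracket in Eq. (S5) is positive for $2.4\le x\le2.52$ and for $x\ge3.93$. Hence $\Delta_{12}\geq0$ outside $0.96<\rho<1.2$.

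On $(2.4,9)$, the function $(x-2.4)M(x)e^{-x}$ is log-concave and stationary at $x=3$. Therefore

$$
\Delta_{12}\ge-12\times10^{-8}\,\varepsilon\times0.6\,M(3)e^{-3}>-0.0345 .
$$

### Positivity in momentum space

Let $\kappa=k_\perp^2/4t$ and $\chi=k_z^2/4b$. The planar Fourier transform of $x^ne^{-x}$ is $(\pi/t)\,n!L_n(\kappa)e^{-\kappa}$, where $L_n$ is the Laguerre polynomial. Let $\tilde p_\gamma$ be the image of $p_\gamma$ under $x^n\mapsto n!L_n(\kappa)$. It is conveniently found by Horner's rule, because multiplication by $x$ acts on the image as

$$
\kappa^n\mapsto-\kappa^{n+1}+(2n+1)\kappa^n-n^2\kappa^{n-1}.
$$

Each Gaussian term under the integral in Eq. (S4) has a nonnegative transform, and $\mu\ge0$ is integrable on $[0,1]$. We may thus transform term by term, and $\hat f_\gamma$ is integrable. The result is

$$
\hat f_\gamma=\varepsilon\,\frac\pi t\sqrt{\frac\pi b}\;e^{-\kappa-\chi}\left\{\kappa\left[\Lambda(\kappa,\chi)+\alpha\left(\chi-\tfrac12\right)\right]+\tilde p_\gamma(\kappa)\right\},
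$$

$$
\Lambda=\int_0^{1/3}\left[\frac1{\sqrt{1+\sigma}}-\frac1{2(1+\sigma)^2}\right]e^{-\kappa\sigma}d\sigma+e^{-\kappa/3}\int_0^\infty\left[\frac2{\sqrt3}-\frac{3}{8(1+\sigma)^{3/2}}\right]e^{-(4\kappa/3+\chi)\sigma}d\sigma .
$$

Both brackets are positive, so $\Lambda$ is jointly convex and lies above its tangent plane at $(\kappa,\chi)=(4.4,\frac12)$. At that point the two terms equal $0.0949688$ and $0.0306156$. We define $\alpha=-\partial_\chi\Lambda=0.0050897$ there. The tangent plane then gives

$$
\Lambda+\alpha\left(\chi-\tfrac12\right)\ge\lambda_0-\lambda_1\kappa,\qquad \lambda_0=0.2552473,\quad\lambda_1=0.0294688 .
$$

The inequality holds with the exact constants, of which these are rounded values.

It remains to show that the polynomial $R(\kappa)=\tilde p_\gamma(\kappa)+\kappa(\lambda_0-\lambda_1\kappa)$ is nonnegative for $\kappa\ge0$. Put $\delta_1=\kappa-\kappa_1$, $\delta_2=\kappa-13$, and $\delta_3=\kappa-18$. Repeated division gives

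$$
R=R(0)+\kappa\Big\{n_0+n_1\delta_1+\delta_1^2\Big[n_2+n_3\delta_2+\delta_2^2\big(n_4+n_5\delta_3+\delta_3^2\,s(\kappa)\big)\Big]\Big\},
$$

with the following rounded coefficients.

| | $\gamma=0$ | $\gamma=12$ |
|---|---|---|
| $\kappa_1$ (exact) | 4.335 | 4.325 |
| $R(0)$ | $4.9\times10^{-6}$ | $4.5\times10^{-6}$ |
| $n_0,\ n_1$ | $9\times10^{-6},\ 3.4\times10^{-5}$ | $1.3\times10^{-5},\ -5.6\times10^{-5}$ |
| $n_2,\ n_3$ | $2.5\times10^{-4},\ -5\times10^{-6}$ | $3.2\times10^{-4},\ -1.3\times10^{-5}$ |
| $n_4,\ n_5$ | $2.0\times10^{-5},\ -6\times10^{-8}$ | $2.1\times10^{-5},\ -8\times10^{-8}$ |
| $10^8s$, powers $\kappa^0$ to $\kappa^3$ | 23.4, 13.3, 4.77, 0.096 | 19.7, 11.5, 3.99, 0.103 |
| $10^8s$, powers $\kappa^4$ to $\kappa^6$ | 0.346, −0.0495, 0.00684 | 0.279, −0.0392, 0.00546 |

In both cases the top three coefficients of $s$ form a quadratic with negative discriminant, so $s>1.9\times10^{-7}$. We now apply $n+n'\delta+m\delta^2\ge n-n'^2/4m$ three times. The round bracket exceeds $1.9\times10^{-5}$, the square bracket exceeds $2.4\times10^{-4}$, and the curly bracket exceeds $7\times10^{-6}$. Hence $R>0$ and $\hat f_\gamma\ge0$.

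### The inequality in real space

The part $\tau\le3/4$ of the integral in Eq. (S4) is exactly the first term of Eq. (S1) at scale $b$. Consequently

$$
U-f_\gamma=\frac{b^3}2e^{-w}\left[K_\eta(u,v)-P(u)-\tfrac{64}{27}\alpha v(x-1)e^{-u/3}\right],
$$

$$
P(u)=\int_1^{4/3}\mu_\eta(\tau)(1-\tau u)e^{(1-\tau)u}d\tau+\tfrac{64}{27}\,p_\gamma(x)e^{-x/4}.
$$

Setting $v=0$ and comparing with Eq. (S1) at scale $t$ gives

$$
\tfrac12b^3e^{-u}\left[h_\eta(u)-P(u)\right]=\varepsilon e^{-x}\left[h(x)-p_\gamma(x)\right].\tag{S6}
$$

Since $e^{u/3}\ge eu/3$, we have $\frac{64}{27}\alpha(x-1)e^{-u/3}\le0.006u$. At fixed $w$, with $v=w-u$ and $0\le u\le w$, define

$$
G(u)=K_\eta(u,v)-0.006\,uv-\frac{0.6\,ve^w}{\max(w,2)^4}.
$$

Because $b>2$, we obtain

$$
U-f_\gamma\ge\frac{0.3\,z^2}{\max(1,r)^8}+\frac{b^3}2e^{-w}\left[G(u)-P(u)\right].\tag{S7}
$$

The function $G$ is concave, since $G''=0.012-4e^w/w^5$ and $e^w/w^5>0.047$. We treat $u\ge1.8$ and $u<1.8$ separately. The dividing value corresponds to $x=2.4$.

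#### Outside the core

We claim that $G(u)\ge h_\eta(u)$ for $1.8\le u\le w$. The difference is concave and vanishes at $u=w$, so it suffices to check $u=1.8$.

From $\sqrt{1+\sigma}\ge1+\sigma/2-\sigma^2/8$ we obtain

$$
\frac{h_\eta(1.8)-h_\eta(w)}{v}\le\frac{1.003}w+\frac{1.574}{w^2}+\frac{1.219}{w^3}.
$$

Using also $(1+\sigma)^{3/2}\ge1+3\sigma/2$, we find

$$
\frac{G(1.8)-h_\eta(1.8)}v\ge\frac{0.536}w+\frac{0.735}{w^2}-\frac{1.219}{w^3}+3e_4(w)-\frac{2.6e^w}{w^4}+\frac{3.6e^w}{w^5}-0.0108 .
$$

Expand the exponentials in powers of $w$. All nonnegative powers have positive total coefficients. Dropping them leaves at least

$$
w^{-3}\left(0.25w^2+\frac{3.6}{w^2}+0.035w+\frac1w-2.02\right).
$$

By the arithmetic–geometric mean inequality, the bracket exceeds $1.89+0.37-2.02>0$. This proves the claim. Equations (S6) and (S7) now give Eq. (6) for $x\ge2.4$.

#### Inside the core

We show that the line $\ell(u)=0.478-0.318u$ separates $P$ from $G$.

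*Upper bound on $P$.* Write $p_\gamma=p_\gamma(1.8)+p_\gamma'(1.8)\,d+d^2\sum_jQ_jx^j$, with $d=x-1.8$.

| $\gamma$ | $p_\gamma(1.8)$ | $p_\gamma'(1.8)$ | $10^4Q_0,\dots,10^4Q_6$ |
|---|---|---|---|
| 0 | 0.08948 | −0.00149 | −380.3, −283.6, 37.3, −57.1, 44.4, −16.4, 3.63 |
| 12 | 0.09829 | 0.02903 | −300.6, −242.8, 28.7, −45.7, 35.6, −13.1, 2.90 |

For $0\le x\le2.4$, the omitted terms alternate in sign, start with a negative term, and decrease in size. On this interval $Q_1+Q_2x<-0.017$ and $Q_3+Q_4x+Q_5x^2+Q_6x^3<0.0025$. It follows that $\sum_jQ_jx^j\le-0.03$. Completing the square in $d$ gives

$$
p_\gamma(x)\le0.09928+0.0232d+0.002d^2=0.064\left(1+\frac x4+\frac{x^2}{32}\right)\le0.064e^{x/4}.
$$

The second term of $P$ is therefore at most $0.1518$.

The first term of $P$ is convex on $[0,1.8]$ and equals $0.32545$ at $u=0$. At $u=1.8$ it is at most $-0.76\times0.32545$, because $(1.8\tau-1)e^{1.8(1-\tau)}\ge0.76$ on $[1,4/3]$. Bounding it by its chord gives $P\le\ell$ on $[0,1.8]$.

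*Lower bound on $G$.* We claim that $G\ge\ell+0.01$ on $[0,\min(w,1.8)]$. By concavity, only the two endpoints need to be checked.

At the right endpoint, $G(u)\ge h_\eta(u)$. The inequality $\sqrt{1+\sigma}\le1+\sigma/2$ gives, for $u\le1.8$,

$$
h_\eta(u)\ge-1.0397+\frac{0.23}u+\frac{1.615}{u^2}+\frac2{u^3}>\ell(u)+0.02 .
$$

At $u=0$ we use Eq. (S2), whose integral is at least $1/w+1/(2w^2)-1/(4w^3)$. For $w\le2$, monotonicity of that integral gives $G(0)>0.914+1/6-0.555>0.52$. For $w\ge2$,

$$
G(0)\ge\frac{1.2396}w+\frac{0.1698}{w^2}-\frac{0.985}{w^3}+0.4e_3(w)\ge\frac{1.078}w+0.0604w-0.0219>0.488 .
$$

In the second step we bounded the first four terms of $e_3$ by their tangent at $w=3.5$. This proves the claim.

Thus $G-P\ge0.01$ in the core. Since $0.01\,(b^3/2)e^{-1.8}>0.007$, Eq. (S7) gives Eq. (6) for $x<2.4$. The Proposition is proved.

### The quantum ground state

The kinetic energy is nonnegative, so every normalized state satisfies $\langle\hat H\rangle\ge C\langle V\rangle$. Equation (2) then gives the lower bound in Eq. (4).

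For the upper bound, take the $N$ sites of the optimal horizontal lattice that lie nearest to the origin. For a lattice vector $\mathbf R$, at most $O(\min\{N,|\mathbf R|\sqrt N\})$ of these sites have their translate by $\mathbf R$ outside the patch. Since $|U(\mathbf R)|=O(|\mathbf R|^{-3})$, the patch has

$$
V=-BN+O(\sqrt N\ln N).
$$

Place one molecule on each site, in the Dirichlet ground state of a ball of radius $\xi=C^{-1/4}/4$, and symmetrize. The balls are disjoint, so there are no exchange terms. The kinetic energy is $\pi^2/(2\xi^2)$ per molecule.

Now expand $U$ about the lattice vectors. The linear terms vanish by symmetry, and second derivatives of $U$ are $O(r^{-5})$, which is summable over the layer. The potential energy therefore changes by $O(C\xi^2)$ per molecule. Both corrections are $O(\sqrt C)$, which proves the upper bound in Eq. (4).

Finally, a state with energy at most $E_N(C)+\sqrt C\,N$ satisfies $\langle V\rangle/N\le-B+o(1)$ as $N,C\to\infty$. By the patch estimate, classical minimizers obey the same bound. Taking expectations in Eqs. (2) and (3) gives

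$$
0.15\langle F\rangle+\tfrac12\langle D\rangle+2.388\langle\bar S\rangle\le0.00142+o(1),\qquad \langle Z\rangle\ge5.917-o(1).
$$

All three terms on the left of the first inequality are nonnegative, so Eq. (5) follows. This completes the proof of Theorem 2.
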